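\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}

\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcQ}{\mathcal{Q}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\mr}{\mathrm}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\rat}{\dashrightarrow}
\newcommand{\isom}{\stackrel{\sim}{\rightarrow}}
\DeclareMathOperator{\dlog}{dlog}

\title[Birational rigidity of the generalized Verschiebung]{Birational rigidity of the generalized Verschiebung for stable bundles of arbitrary rank}
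\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Frobenius pull-back as a dynamical system on the moduli space of rank $n$ bundles with trivial determinant over an ordinary curve of genus at least three. In large characteristic, we show that it preserves no foliation and no fibration, and we find every dominant rational map that intertwines two such systems. In particular, its birational conjugacy class determines the curve.
\end{abstract}

\maketitle
\footnotetext{2020 {\it Mathematics Subject Classification}: Primary 14H60, Secondary 14G17, 14E05, 37P55.}
\footnotetext{Key words: stable bundle, moduli space, generalized Verschiebung, foliation, Torelli theorem.}
\tableofcontents

\section*{Introduction}

Fix a smooth projective curve $X$ of genus $g>1$ over an algebraically closed field $k$ of characteristic $p>0$, and write $X^{(i)}$ for its $i$-th Frobenius twist. For $n>1$, let $M_X$ be the moduli space of semistable bundles of rank $n$ with trivial determinant on $X$. Frobenius relates the spaces attached to $X$ and $X^{(1)}$ in two ways:
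\begin{align}
\Fr : M_X \rightarrow M_{X^{(1)}}, \qquad V : M_{X^{(1)}} \rat M_X .
\end{align}
The first map is the relative Frobenius morphism of the variety $M_X$. The second is the {\it generalized Verschiebung}, given by pull-back along $X \rightarrow X^{(1)}$. The composite
\begin{align}
\Phi_X := V \circ \Fr : M_X \rat M_X
\end{align}
sends a bundle to its pull-back under the absolute Frobenius of $X$. It is the non-abelian counterpart of multiplication by $p$ on the Jacobian.

Much of the interest in this map comes from the theorem of Lange and Stuhler \cite{LS}, which identifies its stable periodic points with irreducible representations of the fundamental group of $X$ (see also \cite{DM}). Mehta and Subramanian \cite{MS} showed that $V$ is separable when $X$ is ordinary. For $(n,g)=(2,2)$, its equations and generic degree were studied in \cite{LaP}, \cite{LP}, and \cite{Os}. In rank two and higher genus, Hoshi and Wakabayashi \cite{HW} bounded the generic degree from above. Its value for a general curve has since been computed by Kondo and Wakabayashi \cite{KW}, and written as a polynomial in $p$ by S. Zhang \cite{Zh}.

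In \cite{HW}, the degree is proposed as a first step toward the structure of the map for general $(p,n,g)$. We take up the two basic structural questions about a rational dynamical system. Does it decompose, that is, does it permute the fibers of a fibration? And which rational maps intertwine it with another system of the same kind? For Jacobians, every quotient abelian variety gives an invariant fibration, and every isogeny intertwines multiplication by $p$. Our main result says that nothing of the sort happens in higher rank.

Let us call an isomorphism $M_X \isom M_Y$ {\it geometric} if it has the form
\begin{align} \label{geom}
E \mapsto \sigma^*(E) \otimes \mu \quad \text{or} \quad E \mapsto \sigma^*(E^\vee) \otimes \mu,
\end{align}
where $\sigma : Y \isom X$ is a $k$-isomorphism and $\mu$ is an $n$-torsion line bundle on $Y$.

\begin{intthm}[= Theorem \ref{Tmain}] \label{TA}
For $n \geq 2$ and $g \geq 3$, there is an integer $p_0(n,g)$ with the following property. Suppose that $p \geq p_0(n,g)$ and that $V$ is separable, as is the case when $X$ is ordinary.
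\begin{itemize}
\item[(i)] No iterate of $V$ preserves a foliation on $M_X$ other than the two trivial ones. No iterate of $\Phi_X$ preserves a rational fibration $M_X \rat N$ with $0<\dim N<\dim M_X$.
\item[(ii)] Let $Y$ be a smooth projective curve of genus $>1$ and $f : M_X \rat M_Y$ a dominant rational map. Then $f \circ \Phi_X^m = \Phi_Y^m \circ f$ for some $m \geq 1$ if and only if
\begin{align}
f = V^j \circ \iota \circ \Fr^i
\end{align}
for some $i,j \geq 0$ and some geometric isomorphism $\iota : M_{X^{(i)}} \isom M_{Y^{(j)}}$.
\end{itemize}
\end{intthm}

In the terminology of \cite{DZ}, assertion (i) says in particular that all iterates of $\Phi_X$ are primitive. Assertion (ii) contains a birational Torelli theorem: the function field of $M_X$, with the endomorphism $\Phi_X^*$, determines $X$ (Corollary \ref{Cor}). The classical Torelli theorem for $M_X$, due in this generality to Kouvidakis and Pantev \cite{KP}, concerns biregular maps, and we use it at the last step. We know of no earlier classification of invariant fibrations or intertwining maps for $\Phi_X$. Two limitations should be stated: the bound $p_0(n,g)$ is not effective, and we do not treat multivalued correspondences between $M_X$ and $M_Y$.

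The proof rests on the position of the fibers of $V$, rather than on their cardinality. By Cartier descent, the fiber over $E$ lies in the affine space of connections on $E$; this point of view is used in \cite{Os} and \cite{PP}. That affine space is also the space of connections on the theta bundle at the point $E$ (\cite{Fa}, \cite{BF}). The main new step is to show that the generic fiber of $V$ lies in no affine hyperplane (Proposition \ref{Pspan}). An invariant foliation would produce such a hyperplane through Bott's partial connection \cite{Bo}. Likewise, an intertwining map must respect the embedding of the fibers, and this forces it to have the stated form.

\subsection*{Notation and Conventions}

We fix $n \geq 2$ and $g \geq 3$, and put $d := (n^2-1)(g-1)$. The prime $p$ satisfies $p \geq p_0(n,g) > 2n$. The constant $p_0(n,g)$ is chosen in \S\,\ref{SS1} and enlarged once, in the proof of Proposition \ref{Pfin}. Unless otherwise stated, the curves $X$ and $Y$ have genus $g$.

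A superscript $(m)$ denotes base change along the $m$-th power of the Frobenius of $k$. We write $F : X \rightarrow X^{(1)}$ for the relative Frobenius, and $V^m : M_{X^{(m)}} \rat M_X$ and $\Fr^m : M_X \rightarrow M_{X^{(m)}}$ for the $m$-fold composites. Thus $\Phi_X^m = V^m \circ \Fr^m$.

An open subset of a variety is {\it big} if its complement has codimension at least two. A generically finite rational map {\it contracts} a prime divisor if the image of that divisor has codimension at least two.

\section{Preliminaries on the generalized Verschiebung}

\subsection{} \label{SS1}

The space $M_X$ is a normal projective variety of dimension $d$, and its stable locus $M_X^s$ is smooth and big. It is locally factorial, and its Picard group is generated by the ample determinant bundle $\Theta$ (\cite{DN}, and \cite{Ho} in positive characteristic). Hence a line bundle on a big open subset is isomorphic to $\Theta^b$ for a unique integer $b$, which we call its {\it degree}.

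Let $\mcC_X \rightarrow M_X^s$ be the moduli space of pairs $(E,\nabla)$, where $E \in M_X^s$ and $\nabla$ is a connection inducing the trivial connection on $\det E$. Let $\mr{Conn}(\Theta) \rightarrow M_X^s$ be the torsor under the cotangent bundle whose local sections are the connections on $\Theta$. The following facts are known in characteristic zero.
\begin{itemize}
\item[(M1)] The canonical bundle of $M_X^s$ is $\Theta^{-2n}$ (\cite{DN}).
\item[(M2)] The Hilbert polynomial of $(M_X,\Theta)$ depends only on $(n,g)$, since these polarized varieties form a flat family over the moduli of curves.
\item[(M3)] The affine bundles $\mcC_X$ and $\mr{Conn}(\Theta)$ over $M_X^s$ are isomorphic (\cite{Fa}, \cite{BF}).
\item[(M4)] Every isomorphism $M_X \isom M_Y$ is geometric (\cite{KP}).
\end{itemize}

They remain true for all curves in sufficiently large characteristic. Indeed, take a family of curves, over a scheme of finite type over $\mbZ$, that contains every curve of genus $g$, and form the relative moduli space \cite{Lgr}. Each of its geometric fibers receives a finite birational map from the corresponding $M_X$. After stratifying the base and inverting an integer, the family is flat with normal geometric fibers, so these fibers are the varieties $M_X$. Refining the stratification, we may spread out $\Theta$ and the isomorphisms in (M1) and (M3) over each stratum. Flatness gives (M2). Finally, isomorphisms $M_X \isom M_Y$ preserve $\Theta$, so they are parametrized by a scheme of finite type over $\mbZ$. The non-geometric ones form a constructible subset without points of characteristic zero, and such a subset lies over finitely many primes.

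We choose $p_0(n,g)$ so that (M1)--(M4) hold, and we identify $\mcC_X$ with $\mr{Conn}(\Theta)$ from now on.

\begin{lemma} \label{Lforms}
For $e \geq 1$, every regular $e$-form on a big open subset of $M_X^s$ is zero.
\end{lemma}

\begin{proof}
Such a form $\omega$ extends to $M_X^s$. Let $\mcB$ be the smooth stack of families of rank $n$ bundles on $X$ whose determinant is identified with a line bundle pulled back from the base. The non-stable locus of $\mcB$ has codimension $(n-1)(g-1) \geq 2$. Hence the pull-back of $\omega$ extends to every smooth chart $T$ of $\mcB$, and its two pull-backs to $T \times_\mcB T$ agree. Using \'etale local lifts to $T$, we can therefore pull $\omega$ back to any smooth scheme over $\mcB$.

Fix $E \in M_X^s$, and choose a line bundle $N$ such that $E \otimes N$ is globally generated with vanishing $H^1$. Then $n-1$ general sections of $E \otimes N$ give an extension
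\begin{align}
0 \rightarrow (N^{-1})^{\oplus (n-1)} \rightarrow E \rightarrow N^{n-1} \rightarrow 0 .
\end{align}
The projective space $S$ of nonsplit extensions of this shape maps to $\mcB$, and the pull-back of $\omega$ to $S$ vanishes. The chosen sections lift to every first order deformation of $E$. Thus $S \rat M_X^s$ is smooth at the above extension, and $\omega=0$.
\end{proof}

\subsection{} \label{SS2}

Let $U_X \subseteq M^s_{X^{(1)}}$ be the open subset of bundles $E$ for which $F^*E$ is stable. Then $V$ is a morphism $U_X \rightarrow M_X^s$.

\begin{lemma} \label{Lbig}
The open subset $U_X$ is big, and $V^*\Theta \cong \Theta^p$ on $U_X$.
\end{lemma}

\begin{proof}
Every nonzero effective divisor on $M_{X^{(1)}}$ is ample. So, for the first assertion, it is enough to find a complete curve in $U_X$.

Let $\pi : C \rightarrow X^{(1)}$ be a connected cyclic \'etale covering of degree $n$. Let $A$ be a connected component of the locus of $L \in \mr{Pic}^0(C)$ with $\det \pi_*L$ trivial; it is a translate of the Prym variety. The bundle $F^*\pi_*L$ is the direct image of the Frobenius pull-back of $L$, so it is stable if the Galois conjugates of that pull-back are pairwise non-isomorphic. This can fail only if $(1-\tau)L$ lies in the finite kernel of Frobenius pull-back for some nontrivial deck transformation $\tau$. The image of $A$ under $1-\tau$ has dimension $g(C)-g(C/\langle\tau\rangle) \geq g-1 \geq 2$. Hence the bad locus has codimension at least two in $A$, and some complete curve in $A$ avoids it. The map $L \mapsto \pi_*L$ has finite fibers, so the image of this curve is a complete curve in $U_X$.

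For any bundle $G$ of rank $r$ with $\chi(G)=0$, the line bundle with fibers $\det R\Gamma(E \otimes G)^{-1}$ is $\Theta^r$. If $L$ is a line bundle of degree $g-1$ on $X$, then $R\Gamma(F^*E \otimes L) = R\Gamma(E \otimes F_*L)$, and $F_*L$ has rank $p$. The second assertion follows.
\end{proof}

\subsection{} \label{SS3}

A dominant rational map $f : M_X \rat M_Y$ is a morphism on a big open subset. We write $a(f) \geq 1$ for the degree of $f^*\Theta$. After choosing an isomorphism $f^*\Theta \cong \Theta^{a(f)}$, which is unique up to a scalar, we can pull back rational sections of powers of $\Theta$. Regular sections pull back to regular sections, by normality.

\begin{lemma} \label{Ldeg}
Let $f$ and $h$ be composable dominant rational maps between such moduli spaces. Then $a(f \circ h) \leq a(f)a(h)$, with equality if $h$ contracts no divisor. Whenever equality holds, the pull-backs $(f\circ h)^*$ and $h^*f^*$ of rational sections of $\Theta$ agree up to a constant.
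\end{lemma}

\begin{proof}
The two pull-backs differ by multiplication by a nonzero rational section $t$ of $\Theta^{a(f)a(h)-a(f \circ h)}$. For large $j$, the sections $(f \circ h)^*\rho$, with $\rho \in H^0(\Theta^j)$, have no common divisor, while the sections $t^j \cdot (f\circ h)^*\rho = h^*f^*\rho$ are regular. Hence $t$ is regular. This gives the inequality and the last assertion. If $h$ contracts no divisor, then inverse images of big open subsets under $h$ are big, which gives the equality.
\end{proof}

\section{Relationship with connections on the theta bundle}

\subsection{} \label{SS4}

By Cartier descent \cite[Theorem 5.1]{Ka}, the assignment $E \mapsto (F^*E,\nabla_\mr{can})$ identifies $U_X$ with the closed subscheme of $\mcC_X$ on which the $p$-curvature vanishes. Thus $V$ factors as
\begin{align} \label{emb}
U_X \hookrightarrow \mcC_X = \mr{Conn}(\Theta) \rightarrow M_X^s ,
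\end{align}
where the first arrow is a closed immersion. We need the following auxiliary fact, which holds for every curve $X$.

\begin{prop} \label{Pfin}
If $p_0(n,g)$ is large enough, then $V : U_X \rightarrow M_X^s$ is quasi-finite and flat. Consequently, $V^m$ contracts no divisor, and $a(V^m)=p^m$.
\end{prop}

\begin{proof}
Let $\mcS$ be the stack over $\mbZ$ of triples $(X,G,\nabla)$, where $G$ is a bundle of rank $n$ and degree $0$ with $\mu_\mr{max}(G) \leq (n-1)(2g-2)$ and $\nabla$ is a connection on $G$. This stack is of finite type. For a stable bundle $E$ of rank $n$ and degree $0$ on $X$, let $\mcS_{X,E}$ be the subset of the fiber $\mcS_X$ on which $G \cong E$. These subsets are the fibers of a single constructible set. By Lemma \ref{Lclosed} below, $\mcS_{X,E}$ is closed in $\mcS_X$ in characteristic zero. Fiberwise closedness is a constructible condition \cite[\S\,9.5]{EGA}. We may therefore assume that $\mcS_{X,E}$ is closed whenever $p \geq p_0(n,g)$.

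Let $z \in M_{X^{(1)}}$ be a point of the closure of $V^{-1}(E)$. By semistable reduction, there is a family $\mcE$ of semistable bundles, over a smooth pointed curve $(T,t_0)$, such that $\mcE_{t_0}$ represents $z$ and $F^*\mcE_t \cong E$ for $t \neq t_0$. The Frobenius pull-back of a semistable bundle of degree $0$ satisfies the above bound on $\mu_\mr{max}$ (\cite{Su}). Hence $(F^*\mcE,\nabla_\mr{can})$ defines a map $T \rightarrow \mcS_X$, and closedness gives $F^*\mcE_{t_0} \cong E$. Thus $V^{-1}(E)$ is closed in $M_{X^{(1)}}$, and so is proper. It is also affine by (\ref{emb}), hence finite.

A quasi-finite morphism between smooth varieties of equal dimension is flat. The last assertion now follows from Lemmas \ref{Lbig} and \ref{Ldeg}.
\end{proof}

It remains to prove the statement in characteristic zero used above. It concerns the open stratum in Simpson's question on the closedness of leaves \cite{Si}, and we include a proof for completeness.

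\begin{lemma} \label{Lclosed}
Let $X$ be a curve over an algebraically closed field of characteristic zero, $E$ a stable bundle of degree $0$ on $X$, and $(T,t_0)$ a smooth connected pointed curve. Let $\mcE$ be a bundle on $X \times T$ with a connection in the direction of $X$. If $\mcE_t \cong E$ for all $t \neq t_0$, then $\mcE_{t_0} \cong E$.
\end{lemma}

\begin{proof}
Since $E$ is simple, we may shrink $T$ so that $\mcE$ is the pull-back of $E$ away from $Z := X \times \{t_0\}$. Extend $\mcE$ by this constant family to $X \times \overline{T}$, where $\overline{T}$ is the smooth completion, and put $\Delta(\mcE) := c_2(\mcE nd\, \mcE)$.

We claim that $\Delta(\mcE)=0$. The Atiyah class of $\mcE nd\,\mcE$ has two components, $\mr{at}_X$ and $\mr{at}_T$. Up to sign, $\Delta(\mcE)$ is the trace of their cup product. The constant connection in the direction of $\overline{T}$ has poles only along $Z$. Hence $\mr{at}_T$ is the coboundary of a section $\eta$ of a sheaf supported on a thickening of $Z$, and $\mr{at}_X \cup \mr{at}_T$ is, up to sign, the coboundary of $\mr{at}_X \cup \eta$. By hypothesis, $\mr{at}_X$ vanishes on a neighborhood of $Z$. This proves the claim.

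Suppose that $\mcE_{t_0}$ is not semistable, and let $Q$ be its quotient by the maximal destabilizing subbundle. Then
\begin{align}
\Delta\big(\mr{Ker}(\mcE \rightarrow Q)\big) = \Delta(\mcE) + 2n \cdot \deg Q < \Delta(\mcE).
\end{align}
By Langton's theorem \cite{Ltn}, finitely many such modifications lead to a family with semistable fiber at $t_0$. That fiber receives a nonzero map from $E$ by semicontinuity, so it is isomorphic to $E$. The final family is therefore the pull-back of $E$ up to a line bundle, and has $\Delta=0$. This gives $\Delta(\mcE)>0$, a contradiction. So $\mcE_{t_0}$ is semistable, and the same semicontinuity argument shows that $\mcE_{t_0} \cong E$.
\end{proof}

\subsection{} \label{SS5}

For the rest of the paper, {\it we assume that $V$ is separable for the curve $X$}. The same is then true for all Frobenius twists of $X$.

Let $K_m$ be the function field of $M_{X^{(m)}}$. Pull-back by $V$ gives a tower of finite separable extensions
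\begin{align}
K_0 \subseteq K_1 \subseteq K_2 \subseteq \cdots ,
\end{align}
so $\Omega_{K_m/k} = K_m \otimes_{K_0} \Omega_{K_0/k}$. Fix a nonzero rational section $s$ of $\Theta$ on $M_X$, and define $u_m \in K_m^\times$ by
\begin{align} \label{defu}
(V^m)^*s = u_m \cdot (s^{(m)})^{p^m}.
\end{align}
Since $u_m/u_1$ is a $p$-th power in $K_m$, the form
\begin{align}
\alpha_X := \dlog u_1 = \dlog u_m
\end{align}
does not depend on $m \geq 1$. Choose $z_1,\dots,z_d \in K_0$ whose differentials form a basis of $\Omega_{K_0/k}$, and write $\alpha_X = \sum_i c_i \, dz_i$ with $c_i \in K_1$.

\begin{prop} \label{Pspan}
\ 
\begin{itemize}
\item[(i)] Under (\ref{emb}), the generic point of $U_X$ is the connection on $\Theta$ given by $\nabla s = s \otimes \alpha_X$. In particular, $K_1 = K_0(c_1,\dots,c_d)$.
\item[(ii)] The elements $1,c_1,\dots,c_d$ are linearly independent over $K_0$.
\end{itemize}
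\end{prop}

\begin{proof}
The map (\ref{emb}) is a section of $V^*\mr{Conn}(\Theta)$, so it induces a connection on $V^*\Theta \cong \Theta^p$ over $U_X$. By Lemmas \ref{Lforms} and \ref{Lbig}, this line bundle has only one connection, namely the one for which $p$-th powers of sections are horizontal. Now (\ref{defu}) gives the formula in (i). The equality of fields holds because (\ref{emb}) is an immersion.

For (ii), we first construct a point $E_0 \in M_X^s$ whose scheme-theoretic fiber $V^{-1}(E_0)$ lies in no affine hyperplane.

Let $\zeta \in k$ be a primitive $n$-th root of unity. Let $A,B \in \mr{GL}_n(k)$ be the diagonal matrix $\mr{diag}(1,\zeta,\dots,\zeta^{n-1})$ and the cyclic permutation matrix. They generate an irreducible subgroup $H$ of order $n^3$, and the matrices $A^iB^j$ with $0 \leq i,j<n$ form a basis of the matrix algebra. As $H$ has two generators and order prime to $p$, it is a quotient of $\pi_1(X^{(1)}) = \pi_1(X)$. Twist the associated bundle on $X^{(1)}$ by a line bundle so that its determinant becomes trivial, and let $(E_0,\nabla_0)$ be its Frobenius pull-back. The irreducibility of $H$ implies that $E_0$ is stable. Taking $\nabla_0$ as origin, we identify the fiber of $\mcC_X$ over $E_0$ with
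\begin{align}
W := H^0(X,\mcE nd_0(E_0) \otimes \Omega_{X/k}),
\end{align}
where $\mcE nd_0$ denotes the trace-free endomorphisms.

Let $\gamma=A^iB^j$ with $\gcd(i,j,n)=1$. Then $k[\gamma]$ is an \'etale algebra of dimension $n$ normalized by $H$. It defines a subalgebra $\pi_*\mcO_{C} \subseteq \mcE nd(E_0)$, where $\pi : C \rightarrow X$ is finite \'etale of degree $n$, and $\nabla_0$ induces the exterior derivative on this subalgebra. Let $W_\gamma \subseteq W$ be the space of $1$-forms on $C$ with trace zero. Every element of $(\mbZ/n\mbZ)^2$ lies in a cyclic subgroup of order $n$, and $\mcE nd(E_0)$ is the direct sum of the line bundles corresponding to the $A^iB^j$. Hence the subspaces $W_\gamma$ span $W$.

Choose a basis $\omega_1,\dots,\omega_r$ of $W_\gamma$. Since $\pi_*\mcO_C$ is commutative, the $p$-curvature of $\nabla_0+\sum y_i\omega_i$ is given by the rank one formula. It vanishes exactly when $\sum y_i^p\,\omega_i^{(1)} = \sum y_i\, \mr{Car}(\omega_i)$, where $\mr{Car}$ is the Cartier operator of $C$. This operator commutes with the trace. So the scheme $V^{-1}(E_0) \cap W_\gamma$ is defined by equations of the form
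\begin{align}
y_i^p = \sum_j b_{ij}\, y_j \qquad (1 \leq i \leq r,\ b_{ij} \in k).
\end{align}
The monomials with all exponents less than $p$ form a basis of its coordinate ring. Consequently, an affine-linear function on $W$ that vanishes on $V^{-1}(E_0)$ vanishes on every $W_\gamma$, and is zero.

Let $(R,\mathfrak{m})$ be the local ring of $M_X$ at $E_0$. Let $N$ be the free $R$-module of affine-linear functions on $\mcC_X$ over $R$, and let $R'$ be the coordinate ring of the affine scheme $U_X \times_{M_X^s} \mr{Spec}(R)$. We have shown that $N \rightarrow R'$ is injective modulo $\mathfrak{m}$. By Proposition \ref{Pfin}, $R'$ is flat over $R$, so this map is injective modulo every power of $\mathfrak{m}$. It is therefore injective, by Krull's intersection theorem. In view of (i), passing to the fraction field $K_0$ of $R$ gives (ii).
\end{proof}

\section{Invariant foliations and divisors}

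\subsection{} \label{SS6}

A {\it foliation} on $M_X$ is a saturated subsheaf $\mcF$ of the tangent sheaf $\mcT$ of $M_X^s$ that is closed under the Lie bracket. We do not require it to be closed under $p$-th powers. We say that $V^m$ {\it preserves} $\mcF$ if, at the generic point, the differential of $V^m$ carries $\mcF^{(m)}$ into $(V^m)^*\mcF$.

\begin{prop} \label{Pfol}
If $V^m$ preserves a foliation $\mcF$ for some $m \geq 1$, then $\mcF=0$ or $\mcF=\mcT$.
\end{prop}

\begin{proof}
Suppose that both $\mcF$ and $\mcQ := \mcT/\mcF$ are nonzero. They are vector bundles on a big open subset, whose inverse images under the iterates of $V$ are big by Proposition \ref{Pfin}. All bundles and sections below are taken on big open subsets. By normality, the spaces of sections do not depend on the choice of these subsets, and they are finite-dimensional.

Let $b_1$ and $b_2$ be the degrees of $\det \mcF$ and $\det \mcQ$. By (M1), $b_1+b_2=2n$. Since $V^m$ is separable, its differential induces generic isomorphisms
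\begin{align} \label{dV}
\mcF^{(m)} \rightarrow (V^m)^*\mcF, \qquad \mcQ^{(m)} \rightarrow (V^m)^*\mcQ .
\end{align}
Their determinants are nonzero sections of $\Theta^{(p^m-1)b_i}$, so $b_1,b_2 \geq 0$. If $b_2=0$, then $\det \mcQ^\vee$ is a trivial subsheaf of a sheaf of forms of positive degree, contrary to Lemma \ref{Lforms}. Hence
\begin{align}
0<b_2 \leq 2n<p .
\end{align}

The Lie bracket defines a partial connection on $\mcQ$ along $\mcF$ (Bott's connection), and hence one on $\det\mcQ \cong \Theta^{b_2}$. Since $b_2$ is invertible in $k$, we obtain a partial connection $D$ on $\Theta$ along $\mcF$. In other words, $D$ is a section of the $\mcF^\vee$-torsor $\overline{\mcC}$ obtained from $\mr{Conn}(\Theta)$ by restricting covectors to $\mcF$.

The map (\ref{emb}) gives a section $\overline{\alpha}$ of $V^*\overline{\mcC}$, and $\overline{\alpha}-V^*D \in H^0(V^*\mcF^\vee)$. Pull-back and the transpose of (\ref{dV}) give injections
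\begin{align}
H^0(\mcF^\vee) \hookrightarrow H^0(V^*\mcF^\vee) \hookrightarrow H^0((V^m)^*\mcF^\vee) \hookrightarrow H^0((\mcF^{(m)})^\vee).
\end{align}
The last space is a Frobenius twist of the first, so all of these maps are bijective. After adding a section of $\mcF^\vee$ to $D$, we may thus assume that $\overline{\alpha}=V^*D$.

Let $\xi$ be a nonzero rational section of $\mcF$. By Proposition \ref{Pspan}, (i), we have
\begin{align}
\sum_i \xi(z_i)\cdot c_i = D_\xi(s)/s \ \in K_0 .
\end{align}
The elements $\xi(z_i) \in K_0$ are not all zero, so this contradicts Proposition \ref{Pspan}, (ii).
\end{proof}

\begin{cor} \label{Cprim}
Let $f : M_X \rat N$ be a dominant rational map to a variety, and suppose that $f \circ \Phi_X^m = \Psi \circ f$ for some $m \geq 1$ and some $\Psi : N \rat N$. Then $\dim N=0$ or $\dim N=d$.
\end{cor}

\begin{proof}
Let $L$ be the algebraic closure of $f^*k(N)$ in $K_0$. It is stable under $(\Phi_X^m)^*$. The image of $(\Phi_X^m)^* = (\Fr^m)^*(V^m)^*$ consists of $p^m$-th powers, and
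\begin{align}
L \cap K_0^{p^m} = L^{p^m} = (\Fr^m)^*L^{(m)}.
\end{align}
Hence $(V^m)^*L \subseteq L^{(m)}$, and $V^m$ preserves the foliation formed by the derivations that kill $L$. If $\dim N<d$, this foliation is nonzero, because $\Omega_{L/k}$ has dimension $\dim N$. Proposition \ref{Pfol} then gives $L \subseteq K_0^p$. Thus $L=L^p$, which forces $L=k$.
\end{proof}

\subsection{} \label{SS7}

Proposition \ref{Pspan} also rules out totally invariant divisors.

\begin{prop} \label{Pdiv}
Let $m \geq 1$, and let $S$ be a finite set of prime divisors on $M_X$. Suppose that, for every $Z \in S$, all components of $(V^m)^*Z$ belong to $S^{(m)}$. Then $S$ is empty.
\end{prop}

\begin{proof}
Suppose that $S \neq \emptyset$. Each $(V^m)^*Z$ is nonzero, since its degree is $p^m \deg Z$. Its components dominate $Z$, so distinct members of $S$ give divisors without common components. By counting, there is a permutation $\tau$ of $S$ with $(V^m)^*Z = e_Z \cdot \tau(Z)^{(m)}$ for some integers $e_Z \geq 1$. Comparing degrees gives $\prod_Z e_Z = p^{m \cdot \# S}$. Choose $Z$ such that $p$ divides $e_Z$.

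Write an equation of $Z$ as $w s^b$, with $w \in K_0^\times$ and $b=\deg Z$. By (\ref{defu}), $w u_m^b$ is a $p$-th power in $K_m$. Hence
\begin{align}
b \cdot \alpha_X + \dlog w = 0 .
\end{align}
By Proposition \ref{Pspan}, (ii), $p$ divides $b$ and $dw=0$. Then $w$ is a $p$-th power, and the prime divisor $Z=\mr{div}(w)+b\cdot\mr{div}(s)$ is divisible by $p$. This is impossible.
\end{proof}

\section{Classification of intertwining maps}

\subsection{} \label{SS8}

Fix $m \geq 1$. We call a dominant rational map $f : M_X \rat M_Y$ {\it $m$-equivariant} if
\begin{align} \label{equi}
f \circ V^m = V^m \circ f^{(m)} .
\end{align}
Since $\Fr^m \circ f = f^{(m)} \circ \Fr^m$, this is equivalent to $f \circ \Phi_X^m = \Phi_Y^m \circ f$.

\begin{prop} \label{Pstep}
Let $f : M_X \rat M_Y$ be $m$-equivariant. Then at least one of the following holds:
\begin{itemize}
\item[(a)] $f=f_1 \circ \Fr$, where $f_1 : M_{X^{(1)}} \rat M_Y$ is $m$-equivariant and $a(f_1)<a(f)$;
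\item[(b)] $f=V \circ f_1$, where $f_1 : M_X \rat M_{Y^{(1)}}$ is $m$-equivariant and $a(f_1)<a(f)$;
\item[(c)] $f$ is an isomorphism.
\end{itemize}
\end{prop}

\begin{proof}
Put $a := a(f)$. By (\ref{equi}), the kernel of the differential of $f$ is a foliation preserved by $V^m$. By Proposition \ref{Pfol}, either this differential vanishes or $f$ is separable. In the first case, $f=f_1\circ\Fr$ with $a=p\cdot a(f_1)$. As $\Fr$ is dominant and $m$-equivariant, $f_1$ is $m$-equivariant, and (a) holds.

Suppose from now on that $f$ is separable. Then (\ref{equi}) shows that $V$ is separable for $Y$ as well, so \S\,\ref{SS5} applies to $Y$. Write $L_j$, $s_Y$, and $u_{Y,j}$ for the analogues of $K_j$, $s$, and $u_j$. We regard $L_m$ as a subfield of $K_m$ via $f^{(m)}$. By (\ref{equi}), this embedding restricts to $f^* : L_0 \hookrightarrow K_0$.

Write $f^*s_Y = w s^a$ with $w \in K_0^\times$. Since $V^m$ contracts no divisor, $a(f \circ V^m)=p^m a$. So equality holds in Lemma \ref{Ldeg} for both factorizations in (\ref{equi}). Pulling back $s_Y$ in the two ways, we find that
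\begin{align}
w \cdot u_m^a = \lambda \cdot u_{Y,m} \cdot (w^{(m)})^{p^m}
\end{align}
for some $\lambda \in k^\times$. Taking logarithmic differentials gives
\begin{align} \label{key}
\alpha_Y = a \cdot \alpha_X + \dlog w \qquad \text{in } \Omega_{K_m/k}.
\end{align}
Since $K_0/L_0$ is separable, we may choose $z_1,\dots,z_d$ in $L_0$. By Proposition \ref{Pspan}, (i), the coefficients of $\alpha_Y$ in the basis $(dz_i)$ generate $L_1$ over $L_0$, and those of $\alpha_X$ generate $K_1$ over $K_0$.

First, consider the case where $p$ divides $a$. Then (\ref{key}) gives $L_1 \subseteq K_0$. This inclusion defines a map $f_1 : M_X \rat M_{Y^{(1)}}$ with
\begin{align}
f=V \circ f_1, \qquad f_1 \circ V^m = V^{m-1} \circ f^{(m)} = V^m \circ f_1^{(m)} .
\end{align}
Thus $f_1$ is $m$-equivariant, and Lemma \ref{Ldeg} gives $p^m a(f_1) \leq p^{m-1}a$. Hence (b) holds.

Next, consider the case where $p$ does not divide $a$. Then (\ref{key}) gives $L_1 \subseteq K_1$ and $K_1=K_0L_1$. By (\ref{equi}), the generic degrees of $V^m$ for $X$ and for $Y$ are equal, so $[K_1:K_0]=[L_1:L_0]$. Therefore
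\begin{align} \label{tensor}
K_1 = K_0 \otimes_{L_0} L_1 .
\end{align}
Let $h : M_{X^{(1)}} \rat M_{Y^{(1)}}$ be the map defined by $L_1 \subseteq K_1$. It satisfies $f \circ V = V \circ h$ and $h \circ V^{m-1} = V^{m-1} \circ f^{(m)}$. These two identities show that $h$ is $m$-equivariant. By Lemma \ref{Lcontr} below, neither $f$ nor $h$ contracts a divisor. Hence $f$ restricts to a morphism $M^\circ \rightarrow M_Y^s$ on a big open subset $M^\circ \subseteq M_X^s$, and $h$ restricts to a morphism $U^\circ \rightarrow U_Y$ on a big open subset $U^\circ \subseteq V^{-1}(M^\circ)$.

We claim that
\begin{align} \label{open}
(V,h) : U^\circ \rightarrow P := M^\circ \times_{M_Y^s} U_Y
\end{align}
is an open immersion. The scheme $P$ is flat over $M^\circ$ by Proposition \ref{Pfin}, and its generic fiber is $\mr{Spec}(K_1)$ by (\ref{tensor}). So $P$ is integral. A point $(x,y)$ of $P$ determines, through (\ref{emb}) for $Y$, a connection on $\Theta$ at $f(x)$. We pull it back to $f^*\Theta \cong \Theta^a$ and take its $a$-th root, which is possible because $a$ is invertible in $k$. This defines a morphism
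\begin{align}
\beta : P \rightarrow \mcC_X
\end{align}
over $M_X^s$. By (\ref{key}) and Proposition \ref{Pspan}, (i), $\beta$ agrees with (\ref{emb}) on $\mr{Spec}(K_1)$. Hence $\beta$ factors through the closed subscheme $U_X$, and (\ref{open}) is a section of $\beta$ over $U^\circ$. It is thus a dominant closed immersion into the integral scheme $\beta^{-1}(U^\circ)$, and so an isomorphism onto it. This proves the claim.

Let $H_X$ and $H_Y$ be the divisors of the Jacobian determinant of $V$ on $U_X$ and $U_Y$ respectively. By (M1) and Lemma \ref{Lbig}, both have degree $2n(p-1)$. They are defined by the Fitting ideals of the sheaves of relative differentials, so they commute with base change. The claim therefore gives $H_X=h^*H_Y$ on $U^\circ$, whence $a(h)=1$. By Lemma \ref{Ldeg},
\begin{align}
pa = a(f \circ V) = a(V \circ h) \leq p ,
\end{align}
so $a=1$. Thus $f$ induces injections $H^0(M_Y,\Theta^j) \hookrightarrow H^0(M_X,\Theta^j)$ compatible with products. By (M2), they are bijective for all large $j$. Taking $\mr{Proj}$, we obtain (c).
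\end{proof}

We now supply the lemma needed in the last case.

\begin{lemma} \label{Lcontr}
An $m$-equivariant map $f : M_X \rat M_Y$ contracts no divisor.
\end{lemma}

\begin{proof}
Since $f$ is generically finite, the set $S$ of prime divisors that it contracts is finite. Let $Z \in S$, and let $Z'$ be a component of $(V^m)^*Z$. Suppose that $Z' \notin S^{(m)}$. Then the image of $Z'$ under $f^{(m)}$ is a divisor, and so is its image under $V^m \circ f^{(m)}$, by Proposition \ref{Pfin} for $Y$. By (\ref{equi}), the latter image is the image of $Z$ under $f$, which is a contradiction. Hence $Z' \in S^{(m)}$, and Proposition \ref{Pdiv} shows that $S$ is empty.
\end{proof}

\subsection{} \label{SS9}

We can now assemble the proof of the main theorem.

\begin{thm}[= Theorem \ref{TA}] \label{Tmain}
Let $n \geq 2$, $g \geq 3$, and $p \geq p_0(n,g)$. Let $X$ be a smooth projective curve of genus $g$ over $k$ for which $V$ is separable.
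\begin{itemize}
\item[(i)] No iterate of $V$ preserves a foliation on $M_X$ other than $0$ and $\mcT$. No iterate of $\Phi_X$ preserves a rational fibration $M_X \rat N$ with $0<\dim N<\dim M_X$.
\item[(ii)] Let $Y$ be a smooth projective curve of genus $>1$ and $f : M_X \rat M_Y$ a dominant rational map. Then $f \circ \Phi_X^m=\Phi_Y^m \circ f$ for some $m \geq 1$ if and only if $f=V^j \circ \iota \circ \Fr^i$ for some $i,j \geq 0$ and some geometric isomorphism $\iota : M_{X^{(i)}} \isom M_{Y^{(j)}}$.
\end{itemize}
\end{thm}

\begin{proof}
Assertion (i) combines Proposition \ref{Pfol} and Corollary \ref{Cprim}.

Suppose that $f \circ \Phi_X^m=\Phi_Y^m \circ f$. By Corollary \ref{Cprim}, $\dim M_Y=d$, so $Y$ has genus $g$. Induction on $a(f)$, using Proposition \ref{Pstep}, gives $f=V^j\circ\iota\circ\Fr^i$ with $\iota$ an isomorphism. By (M4), $\iota$ is geometric.

Conversely, $V$ and $\Fr$ commute with pull-back by absolute Frobenius. A geometric isomorphism (\ref{geom}) commutes with the $m$-th iterate of this pull-back as soon as $p^m \equiv 1 \pmod n$.
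\end{proof}

Specializing to birational maps and to self-maps gives the following consequences.

\begin{cor} \label{Cor}
Let $X$ be as in Theorem \ref{Tmain}, and let $Y$ be a smooth projective curve of genus $>1$.
\begin{itemize}
\item[(i)] Every birational map $M_X \rat M_Y$ that conjugates $\Phi_X^m$ to $\Phi_Y^m$ for some $m \geq 1$ is a geometric isomorphism. In particular, $\Phi_X$ and $\Phi_Y$ are birationally conjugate over $k$ if and only if $X \cong Y$ over $k$, and the group of birational self-maps of $M_X$ commuting with $\Phi_X$ is finite.
\item[(ii)] If $X$ is not defined over a finite field, then every dominant rational self-map of $M_X$ that commutes with an iterate of $\Phi_X$ has the form $\Phi_X^j \circ \iota_0$, where $j \geq 0$ and $\iota_0$ is a geometric automorphism.
\end{itemize}
\end{cor}

\begin{proof}
Write the map as $V^j\circ\iota\circ\Fr^i$. The degree of $\Fr$ is $p^d$, and the generic degree of $V$ is at least $d+1$ by Proposition \ref{Pspan}, (ii). So a birational map has $i=j=0$. This proves (i), since there are only finitely many geometric automorphisms.

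In (ii), the isomorphism $\iota$ gives $X^{(i)} \cong X^{(j)}$ over $k$, and the hypothesis forces $i=j$. Writing $\iota=\iota_0^{(j)}$, we have $\iota\circ\Fr^j=\Fr^j\circ\iota_0$, and the assertion follows.
\end{proof}

\end{document}
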